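# A counting proof of the Lee–Moody theorem on lattice substitutions and model sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Moody proved that a primitive substitution system partitioning a lattice consists of regular $Q$-adic model sets if and only if it admits a modular coincidence, and they gave two further equivalent conditions. We derive the whole theorem from one observation: if one coset is monochromatic, then every coset contains a monochromatic subcoset of fixed index. The proof uses no attractors, no Baire category argument and no eigenvalue comparison. It does not need the original hypothesis on the Perron–Frobenius eigenvalue.

## 1. The theorem

The definitions are those of Lee and Moody [LM].

**Cosets.** Let $L\subset\mathbb R^n$ be a lattice. An *inflation* is an endomorphism $Q$ of $L$ with $\det Q\neq0$ and $\bigcap_k Q^kL=\{0\}$. It need not be expansive. Put $q=|\det Q|=[L:QL]$. For $k\ge1$, a *$k$-coset* is a set $a+Q^kL$ with $a\in L$. A *coset* is a $k$-coset for some $k$.

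**Substitution systems.** A *substitution system* $(U,\Phi)$ with inflation $Q$ consists of disjoint sets $U_1,\dots,U_m\subset L$ and finite sets $\Phi_{ij}$ of maps $x\mapsto Qx+a$, $a\in L$, such that

$$U_i=\bigsqcup_{j=1}^m\ \bigsqcup_{f\in\Phi_{ij}}f(U_j)\qquad(1\le i\le m).\tag{1}$$

Here $\bigsqcup$ denotes disjoint union. The system is *primitive* if some power of the matrix $S(\Phi)=(|\Phi_{ij}|)$ has all entries positive. The powers of $\Phi$ are defined by

$$(\Phi^{k+1})_{ij}=\bigcup_l\{g\circ f: g\in(\Phi^k)_{il},\ f\in\Phi_{lj}\}.$$

Two primitive systems are *equivalent* if they have the same sets $U_i$ and the same inflation, and their matrices have the same Perron–Frobenius (PF) eigenvalue and, up to a scalar, the same right PF eigenvector.

The system *admits a coincidence* if some map belongs to every entry of some row. It *admits a modular coincidence* if, for some $M\ge1$ and $a\in L$, the maps $x\mapsto Q^Mx+b$ with $b\equiv a \pmod{Q^ML}$ occur in only one row of $\Phi^M$.

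**Model sets.** Let $\overline L=\varprojlim L/Q^kL$, a compact group with Haar probability measure $\mu$. It contains $L$ as a dense subgroup. The closure $\overline C$ of a $k$-coset $C$ is the fibre over $C$ of the projection $\overline L\to L/Q^kL$. Thus $\overline C$ is open, $\overline C\cap L=C$ and $\mu(\overline C)=q^{-k}$. These sets form a basis of the topology, and for fixed $k$ they partition $\overline L$.

We use the cut and project scheme with lattice $\{(x,x):x\in L\}\subset\mathbb R^n\times\overline L$. Its *model sets* are the translates of the sets $V\cap L$, where the *window* $V\subset\overline L$ has nonempty interior. A model set is *regular* if its window can be chosen with $\mu(\partial V)=0$.

**Theorem.** *Let $(U,\Phi)$ be a primitive substitution system with inflation $Q$, and suppose that $L=U_1\cup\dots\cup U_m$. The following are equivalent.*

- **(i)** *For some $M\ge1$, there is a primitive substitution system $(U,\Psi)$ that is equivalent to $(U,\Phi^M)$ and admits a coincidence.*
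- **(ii)** *Every $U_i$ is a model set.*
- **(ii′)** *Every $U_i$ is a regular model set.*
- **(iii)** *Some $U_i$ contains a coset.*
- **(iv)** *$(U,\Phi)$ admits a modular coincidence.*

This is the main theorem of [LM] (Theorem 3 there), without the hypothesis that the PF eigenvalue of $S(\Phi)$ equals $q$. Regularity is announced and proved in [LM], although it is not written in the statement of that theorem. We list it separately because the application to pure point diffraction depends on it.

## 2. Previous work and what is new

**The known proof.** Lee and Moody study the closures $W_i=\overline{U_i}$ as the attractor of an iterated function system on $\overline L$. Their argument has three main parts.

1. The Baire category theorem, two Perron–Frobenius comparison lemmas and the eigenvalue hypothesis show that $(\mu(W_i))_i$ is the PF eigenvector and that $\mu(\partial W_i)=0$. This is their Theorem 1, which they credit largely to Schlottmann.
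2. A modular coincidence is used to decompose $L$ into translates of the $U_j$. Comparing measures then shows that the $W_i$ have disjoint interiors.
3. Two further lemmas turn these facts into windows for the $U_i$.

I know of no simpler proof of the full statement in the literature. Lee, Moody and Solomyak [LMS] rework the theory for expansive $Q$ with a refined notion of modular coincidence, and add an equivalence with pure point diffraction. Frettlöh and Sing [FS] quote that result and give an algorithm for testing it. Lee [L] goes beyond lattices by dynamical methods and obtains inter model sets, without the null-boundary conclusion. For expansive $Q$, the eigenvalue hypothesis is known to be automatic, by Lagarias and Wang [LW, Theorem 2.3].

**Ideas used here.** For substitutions of constant length, a coincidence in the sense of Dekking [D] is a synchronizing word of an automaton. It is classical that the proportion of non-synchronizing words decays geometrically; see [DDM] and [BKLR, Proposition 3.4]. Solomyak [S] uses a similar decay for overlaps of tilings. Our lemma is modelled on this count.

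A general system (1) does not come with such an automaton. For example, the sphinx system of [LM] has $q=4$, but its columns contain between two and eight maps. In [FS], systems are recoded into automaton form under an additional growth assumption.

Windows are built from cosets in [BMS], [LM, Theorem 4] and [BJL]. The system $\Psi$ in §3.5 is the one constructed in [LM].

**What is new.** The proof rests on two simplifications.

- The count works directly for every system (1), using just one map of $\Phi^k$ for each $k$-coset. It gives the null boundaries at once, with no analysis of the attractor or of overlaps between the $W_i$.
- The same count shows that the $U_i$ have densities that scale correctly under $Q$. The density vector depends only on the partition, so it is the PF eigenvector of *every* primitive system on that partition whose inflation is a power of $Q$. The equivalence in (i), which is the longest step in [LM], is then immediate.

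No result from the papers above is used in the proof. From matrix theory we need only the standard fact that a positive eigenvector of a primitive matrix is its PF eigenvector. This is used once, because condition (i) is phrased in those terms.

## 3. Proof

### 3.1. Pieces

Injective maps preserve disjoint unions. Substituting (1) into itself therefore gives, for every $k\ge1$,

$$U_i=\bigsqcup_{j}\ \bigsqcup_{f\in(\Phi^k)_{ij}}f(U_j).\tag{2}$$

The entry $(\Phi^k)_{ij}$ is nonempty exactly when $(S(\Phi)^k)_{ij}>0$. So $(U,\Phi^k)$ is a primitive system with inflation $Q^k$, and we can fix $p$ such that all entries of $\Phi^p$ are nonempty. By (2):

> **(A)** For all $i$ and $j$, the set $U_j$ contains a translate of $Q^pU_i$ by an element of $L$.

In particular, no $U_j$ is empty.

Call the sets $f(U_j)$ in (2) the *$k$-pieces* of row $i$. They are nonempty subsets of $U_i$, and the $k$-pieces of all rows together partition $L$. The piece $f(U_j)$ lies in the $k$-coset $f(L)$. Hence:

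> **(B)** Every $k$-coset $C$ is the disjoint union of the $k$-pieces $f(U_j)$ with $f(L)=C$.

### 3.2. The immediate implications

**(iii) ⇔ (iv).** By (B), the coset $C=a+Q^ML$ lies in $U_i$ if and only if the maps $f$ with $f(L)=C$ occur only in row $i$ of $\Phi^M$. These are the maps whose translation part is congruent to $a$ modulo $Q^ML$.

**(i) ⇒ (iii).** If $g\in\Psi_{ij}$ for all $j$, then the coset $g(L)=\bigcup_j g(U_j)$ lies in $U_i$.

**(ii′) ⇒ (ii) ⇒ (iii).** The first implication is trivial. For the second, write $U_1=t+(V\cap L)$, where $V$ has nonempty interior. Then $V\supset\overline C$ for some coset $C$, so $t+C\subset U_1\subset L$. Thus $t\in L$, and $t+C$ is a coset in $U_1$.

It remains to derive (ii′) and (i) from (iii). For the rest of §3, assume that

$$C_0=a+Q^ML\subset U_i,\qquad\text{and put } N=M+p.$$

By (A), every $U_j$ contains an $N$-coset $D_j$.

### 3.3. The count

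Call a coset *monochromatic* if it lies in a single $U_j$, and *mixed* otherwise. Let $\varepsilon_k$ be the proportion of $k$-cosets that are mixed.

**Lemma.** *For all $k\ge1$ we have $\varepsilon_{k+N}\le(1-q^{-N})\,\varepsilon_k$. In particular, $\varepsilon_k\to0$.*

*Proof.* A $k$-coset $C$ splits into $q^N$ cosets of $Q^{k+N}L$. If $C$ is monochromatic, then so are all of them. If $C$ is mixed, at least one of them is still monochromatic. Indeed, by (B), $C$ contains a $k$-piece $f(U_j)$. This piece lies in a single $U_l$, and it contains the $(k+N)$-coset $f(D_j)$. ∎

### 3.4. (iii) ⇒ (ii′)

Fix $j$ and define

$$V_j=U_j\ \cup\ \bigcup\{\overline C: C\text{ is a coset contained in }U_j\}\ \subset\ \overline{U_j}.$$

Then $V_j\cap L=U_j$, and $V_j$ contains the nonempty open set $\overline{D_j}$.

Let $C$ be a monochromatic coset. If $C\subset U_j$, the open set $\overline C$ lies in $V_j$. Otherwise this open set misses $U_j$, so it misses $\overline{U_j}\supset V_j$. In both cases it misses $\partial V_j$.

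So, for every $k$, the closures of the mixed $k$-cosets cover $\partial V_j$. Hence $\mu(\partial V_j)\le\varepsilon_k$, and the lemma gives $\mu(\partial V_j)=0$.

### 3.5. (iii) ⇒ (i)

Let $g(x)=Q^Mx+a$. Define $\Psi$ by changing only row $i$ of $\Phi^M$:

$$\Psi_{ij}=\{f\in(\Phi^M)_{ij}: f(L)\ne C_0\}\cup\{g\}\qquad(1\le j\le m).$$

By (B) and the inclusion $C_0\subset U_i$, the pieces removed partition $C_0$. So do the pieces $g(U_1),\dots,g(U_m)$ that replace them. Thus $(U,\Psi)$ is a substitution system with inflation $Q^M$, and $g$ is a coincidence. It is primitive because no nonempty entry of $\Phi^M$ has become empty.

To prove equivalence we use the density

$$\operatorname{dens}X=\lim_{R\to\infty}\frac{\#\{x\in X:|x|\le R\}}{\#\{x\in L:|x|\le R\}}\qquad(X\subset L).$$

It is finitely additive where it exists, and a $k$-coset has density $q^{-k}$.

Fix $j$. Let $X_k$ be the union of the $k$-cosets contained in $U_j$, and let $Y_k$ be the union of those that meet $U_j$. The cosets in $Y_k\setminus X_k$ are mixed, so

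$$X_k\subset U_j\subset Y_k,\qquad \operatorname{dens}Y_k-\operatorname{dens}X_k\le\varepsilon_k\to0.$$

Hence $w_j=\operatorname{dens}U_j$ exists. It is positive because $U_j\supset D_j$.

A map $f(x)=Q^sx+b$ with $b\in L$ sends distinct $k$-cosets to distinct $(k+s)$-cosets. It therefore multiplies the densities of $X_k$ and $Y_k$ by $q^{-s}$. Since $f(X_k)\subset f(U_j)\subset f(Y_k)$, letting $k\to\infty$ gives

$$\operatorname{dens}f(U_j)=q^{-s}w_j.$$

Now let $(U,\Theta)$ be any substitution system on the same sets with inflation $Q^s$. Taking densities in its equations (1) gives

$$S(\Theta)\,w=q^s\,w,\qquad w=(w_1,\dots,w_m)^T>0.$$

Apply this to $\Theta=\Phi^M$ and $\Theta=\Psi$. Both matrices are primitive, so both have PF eigenvalue $q^M$ and right PF eigenvector $w$. The two systems are therefore equivalent, and the theorem is proved. ∎

## 4. Two remarks

Neither remark is needed for the theorem.

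**The refined criterion of [LMS].** Let $L'$ be the subgroup generated by the sets $U_j-U_j$. Each $U_j$ lies in one coset of $L'$, so $[L:L']\le m$. Also $QL'\subset L'$, by (1) and the fact that every column of $\Phi$ contains a map.

Redefine a $k$-coset to be a set $a+Q^kL'$ with $a\in L$. Each $k$-piece still lies in one $k$-coset, so each $k$-coset is still a union of $k$-pieces. Sections 3.3 and 3.4 then apply unchanged. They show that if some $U_i$ contains a set $a+Q^ML'$, then every $U_j$ is a regular model set with internal space $\varprojlim L/Q^kL'$. This is the implication from modular coincidence to regular model sets in [LMS, Theorem 5.12]. We do not reprove the spectral statements of that theorem.

**The eigenvalue hypothesis always holds.** Under the hypotheses of the theorem, the PF eigenvalue $\lambda$ of $S=S(\Phi)$ equals $q$, even if the equivalent conditions fail and $Q$ is not expansive.

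To see this, fix $k$. Distinct chains of maps give disjoint nonempty pieces, so $S(\Phi^k)=S^k$. Let $c_j$ be the $j$th column sum of $S^k$. Choose a sequence of radii tending to infinity along which each set $Q^kU_j$ has a density $d_j$. Its translates by elements of $L$ have the same density along these radii. The sets $Q^kU_j$ partition $Q^kL$ and the $k$-pieces partition $L$, so

$$\sum_j d_j=q^{-k},\qquad \sum_j c_jd_j=1.$$

Thus $q^k$ is a weighted average of the $c_j$. Let $y$ be a positive left PF eigenvector of $S$, and put $K=\max_l y_l/\min_l y_l$. The equation $yS^k=\lambda^ky$ gives $K^{-1}\lambda^k\le c_j\le K\lambda^k$. Hence $K^{-1}\le(q/\lambda)^k\le K$ for all $k$, and so $\lambda=q$.
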